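\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}

\title{An elementary proof of the kernel formulas\\ for the vertical edge profile of labelled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bienaymé--Galton--Watson tree whose labels change by at most $1$ along each edge, the numbers of edges between consecutive labels form a Markov chain. Dan and Metz-Donnadieu recently computed its transition kernel and its initial law, starting from an earlier theorem on tree excursions. We give a short, self-contained proof of their formulas, which also proves the Markov property. We cut the tree into pieces and glue them back at random, beginning with the labels farthest from $0$. In this order, the probability of never closing a cycle is a telescoping product. This gives the law of the profile in any window of labels around $0$, and the kernel is the quotient of the laws for two consecutive windows.
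\end{abstract}

\section{Introduction}

We consider Bienaymé--Galton--Watson trees whose vertices carry integer labels, the root being labelled $0$ and the labels of neighbours differing by at most $1$. The vertical edge profile records, for all $i$ and $j$, how many edges lead from a parent labelled $i$ to a child labelled $j$. Metz-Donnadieu \cite{MD} discovered that this profile has a Markov property, with the label playing the role of time. Dan and Metz-Donnadieu \cite{DMD} then found the transition kernel and the initial law. They deduced a product formula for the probability of a given profile, and several enumeration results.

The proof of the kernel formula in \cite{DMD} starts from \cite[Theorem 4.2]{MD}, which describes the conditional law of the excursions of the tree above a level. Each excursion is then replaced by a reduced tree, whose law is identified by a stopping line argument, and Kemperman's formula is applied to the {\L}ukasiewicz walk of the reduced forest. The initial law needs a separate study of the root excursion and an enumeration of two-type trees. The product formula follows by an induction in which states of probability zero are treated separately.

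\medskip

The purpose of this paper is to obtain all these results, under the same hypotheses, from one observation. Suppose that a tree is assembled by adding edges one at a time, in decreasing order of the absolute value of the child's label, and that for each label the edges pointing away from $0$ come last. Then the number of choices of a child that would close a cycle is known in advance: it is zero for an edge pointing away from $0$, and one for any other edge (Lemma \ref{lem:filling}). The objects being assembled may be whole excursions as well as single vertices, so this yields the law of the profile restricted to a window of labels (Proposition \ref{prop:window}). The kernel is a quotient of two instances of this law. The initial laws correspond to the two smallest windows, and the product formula to a large one. Apart from the almost sure finiteness of the tree, no outside result is used.

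\medskip

Several ingredients have precedents. Building a tree edge by edge, with exactly one root forbidden at each step, is the idea of Pitman's proof of Cayley's formula \cite{Pitman}. Cutting the edges between two consecutive labels is the excursion decomposition of \cite{MD}. The statement of Lemma \ref{lem:filling} is also known, in the form of an enumeration of trees with prescribed degrees. Bousquet-Mélou and Chapuy \cite[Theorem 7]{BC} prove it by bijections between trees and functions, which become much more involved when labels of both signs occur. Bernardi and Morales \cite[Section 3]{BM} prove a version for arbitrary multitype trees, using two regrafting bijections, a reduction to star trees and a coefficient extraction. Similarly, Proposition \ref{prop:paths} is the nearest-neighbour form of a determinantal formula that Chaumont and Liu \cite[Theorem 1.2]{CL} derive from a multivariate cyclic lemma. These results reach beyond our setting, but within it a telescoping product can replace their proofs. What we add is the order that makes Pitman's argument work for labelled trees, and its application to windows, which removes the need to establish a Markov property beforehand.

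\section{Main results}

The results of this section are those of \cite{DMD}, whose notation we keep.

\subsection{The model}

A \emph{labelled tree} is a finite rooted plane tree $t$ with an integer label at each vertex, such that the increment from a parent to a child lies in $\{-1,0,1\}$. For a vertex $v$, let $[v]_t$ be the word formed by the increments from $v$ to its children, read from left to right. Set $\Delta=\{(i,j)\in\Z^2:|i-j|\le1\}$. The \emph{vertical edge profile} of $t$ is $(e^t_{i,j})_{(i,j)\in\Delta}$, where $e^t_{i,j}$ counts the vertices labelled $j$ whose parent is labelled $i$.

Let $\xi$ be a probability distribution on $\Z_{\ge0}$ with mean at most $1$ and $\xi(1)<1$. For each $d\ge1$, let $\eta^{(d)}$ be any probability distribution on $\{-1,0,1\}^d$. Define a law $w$ on finite words by $w(\varnothing)=\xi(0)$ and $w(s)=\xi(d)\eta^{(d)}(s)$ if $s$ has length $d\geq 1$. Start from a root labelled $k$, and let each vertex independently draw a word with law $w$, which specifies its children and their increments. The resulting tree $T$ is almost surely finite, and its law $\Pi_k$ is given, for $t$ with root labelled $k$, by
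\[
\Pi_k(t)=\prod_{v\in V(t)}w([v]_t).
\]
Three distributions enter the formulas:
\begin{itemize}
\item $\eta_*$ is the joint law of the numbers of letters $-1$, $0$ and $1$ in a word with law $w$;
\item $\nu_+$ is the law under $\Pi_0$ of the number of vertices labelled $-1$ having no strict ancestor labelled $-1$;
\item $\nu_-$ is defined like $\nu_+$, with $1$ in place of $-1$.
\end{itemize}
We write $f_n^\mu$ for the $n$-fold convolution of a law $\mu$, so that $f^\mu_0$ is the Dirac mass at zero. Throughout, \emph{a ratio of integers $p/n$ with $p=n=0$ is read as $1$}.

\subsection{Markov property and kernel formulas}

For $k\ge1$, put
\[
\Y^+_k=(e^T_{k-1,k},\,e^T_{k-1,k-1},\,e^T_{k,k-1}),\qquad
\Y^-_k=(e^T_{-k+1,-k},\,e^T_{-k+1,-k+1},\,e^T_{-k,-k+1}).
\]
The main theorem is \cite[Theorem 2.3]{DMD}. We include in it the Markov property \cite[Proposition 3.4]{DMD} on which its statement relies.

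\begin{theorem}[Kernel formulas]\label{thm:kernel}
Under $\Pi_0$, both $\Y^+$ and $\Y^-$ are time-homogeneous Markov chains, and they are conditionally independent given $(\Y_1^+,\Y_1^-)$. Their respective kernels $\mathbf R$ and $\mathbf L$ are as follows, for all $a,b,c\ge0$.
\begin{enumerate}
\item If $\Pi_0(\Y^+_m=(p,q,r))>0$ for some $m\ge1$, then $f_p^{\nu_+}(r)>0$ and
\begin{equation}\label{eq:R}
\mathbf R^{a,b,c}_{p,q,r}=\frac{p}{p+b+c}\,f^{\eta_*}_{p+b+c}(r,b,a)\,\frac{f_a^{\nu_+}(c)}{f_p^{\nu_+}(r)}.
\end{equation}
\item If $\Pi_0(\Y^-_m=(p,q,r))>0$ for some $m\ge1$, then $f_p^{\nu_-}(r)>0$ and
\begin{equation}\label{eq:L}
\mathbf L^{a,b,c}_{p,q,r}=\frac{p}{p+b+c}\,f^{\eta_*}_{p+b+c}(a,b,r)\,\frac{f_a^{\nu_-}(c)}{f_p^{\nu_-}(r)}.
\end{equation}
\end{enumerate}
\end{theorem}

When $p=0$, the positivity assertion forces $r=0$, and both formulas reduce to $\1_{(a,b,c)=(0,0,0)}$. This agrees with the convention of \cite{DMD}.

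\subsection{Initial laws and path probabilities}

The next two statements are \cite[Theorem 2.5 and Proposition 2.7]{DMD}.

\begin{theorem}\label{thm:initial}
For all integers $p,q,r,a,b,c\ge0$,
\begin{align}
\Pi_0\big(e^T_{0,1}=p,\ e^T_{1,0}=r\big)&=\frac{f^{\nu_-}_{r+1}(p)\,f^{\nu_+}_p(r)}{r+1},\label{eq:init1}\\
\Pi_0\big(\Y_1^+=(p,q,r),\ \Y_1^-=(a,b,c)\big)&=\1_{b=q}\,\frac{f_a^{\nu_-}(c)\,f_p^{\nu_+}(r)}{b+c+r+1}\,f^{\eta_*}_{b+c+r+1}(a,b,p).\label{eq:init2}
\end{align}
\end{theorem}

Given a finitely supported family $x=(x_{i,j})_{(i,j)\in\Delta}$ of non-negative integers, we write $\mathbf x_k=(x_{k,k-1},x_{k,k},x_{k,k+1})$ and
\begin{equation}\label{eq:np}
n_k=\1_{k=0}+x_{k-1,k}+x_{k,k}+x_{k+1,k},\qquad
p_k=\begin{cases}x_{k-1,k}&\text{if }k>0,\\ 1&\text{if }k=0,\\ x_{k+1,k}&\text{if }k<0.\end{cases}
\end{equation}

\begin{proposition}[Path probabilities]\label{prop:paths}
For every such family $x$,
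\[
\Pi_0\big(e^T_{i,j}=x_{i,j}\text{ for all }(i,j)\in\Delta\big)=\prod_{k\in\Z}\frac{p_k}{n_k}\,f^{\eta_*}_{n_k}(\mathbf x_k).
\]
\end{proposition}

A factor with $n_k=0$ and $\mathbf x_k=0$ equals $1$, so the product has finitely many non-trivial factors.

\subsection{Counting trees}

Fix a non-empty set $\mathcal S\subset\{-1,0,1\}$. We count trees with root labelled $0$ and increments in $\mathcal S$, in the following classes.
\begin{itemize}
\item \emph{$\mathcal A$-ary trees}, for $0\in\mathcal A\subset\Z_{\ge0}$: plane trees with all out-degrees in $\mathcal A$.
\item \emph{Cayley trees}: rooted non-plane trees on $\{1,\dots,N+1\}$, where $N$ is the number of edges.
\item \emph{Complete trees}: every non-empty word $[v]_t$ is the increasing list of all elements of $\mathcal S$.
\item \emph{Incomplete trees}: every word $[v]_t$ is strictly increasing.
\item \emph{Motzkin trees}, for $\mathcal S=\{-1,0,1\}$: every word $[v]_t$ is $\varnothing$, $(0)$ or $(-1,1)$.
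\end{itemize}
The formulas of \cite[Theorems 2.10 and 2.15]{DMD} can be stated together. Those for Cayley trees and incomplete trees appear in \cite[Theorems 5 and 6]{BC}.

\begin{corollary}\label{cor:count}
Suppose that $x_{i,j}=0$ whenever $j-i\notin\mathcal S$, and let $N=\sum x_{i,j}$. In each class, the number of trees with vertical edge profile $x$ is
\[
\prod_{k\in\Z}\frac{p_k}{n_k}\,g_{n_k}(\mathbf x_k),
\]
multiplied by $(N+1)!$ for Cayley trees. Here $g_n(y_{-1},y_0,y_1)$ is the coefficient of $z_{-1}^{y_{-1}}z_0^{y_0}z_1^{y_1}$ in $W^n$, for the series $W$ in the table. We write $Z=\sum_{s\in\mathcal S}z_s$ and $\kappa=\sum_s y_s$, we take $y_s=0$ for $s\notin\mathcal S$, and products run over $s\in\mathcal S$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
Class & $W$ & $g_n(y_{-1},y_0,y_1)$\\
\midrule
$\mathcal A$-ary & $\sum_{d\in\mathcal A}Z^d$ & $\big(\kappa!/\prod y_s!\big)\,[u^\kappa]\big(\sum_{d\in\mathcal A}u^d\big)^n$\\
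Cayley & $\exp(Z)$ & $n^\kappa/\prod y_s!$\\
Complete & $1+\prod z_s$ & $\binom ny$ if $y_s=y$ for all $s\in\mathcal S$; $0$ if the $y_s$ differ\\
Incomplete & $\prod(1+z_s)$ & $\prod\binom n{y_s}$\\
Motzkin & $1+z_0+z_{-1}z_1$ & $\1_{y_{-1}=y_1}\binom{n}{y_0+y_1}\binom{y_0+y_1}{y_0}$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

\section{Preliminaries}

\subsection{Cutting a tree into pieces}\label{sec:pieces}

Fix integers $l\ge0$ and $m\ge1$, and call $[-l,m]$ the \emph{window}. Let
\[
\Delta_{l,m}=\big(\Delta\cap[-l,m]^2\big)\setminus\{(-l,-l),(m,m)\}.
\]
Take a labelled tree whose root label lies in the window, and cut every edge whose pair of labels belongs to $\Delta_{l,m}$. The edges that survive are those with both labels at least $m$, or both at most $-l$. A cut edge leaves on the parent a \emph{slot}, which keeps the position and the label of the lost child. The components, with their slots, are called \emph{pieces}. The label $k$ of a piece is that of its root, and lies in the window. The possible pieces are the following.
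\begin{itemize}
\item If $-l<k<m$: a single vertex, with a list of slots labelled in $\{k-1,k,k+1\}$.
\item If $k=m$: a labelled tree with all labels at least $m$, whose vertices labelled $m$ may carry slots labelled $m-1$.
\item If $k=-l$: a labelled tree with all labels at most $-l$, whose vertices labelled $-l$ may carry slots labelled $-l+1$.
\end{itemize}
Conversely, suppose that such pieces are glued into a tree, each slot receiving a piece of the same label. The new edges are exactly those whose labels belong to $\Delta_{l,m}$, so cutting gives back the same pieces.

The \emph{weight} of a piece $\tau$ is the product of $w([v]_\tau)$ over its vertices $v$, where slots count as children in the word $[v]_\tau$ but are not themselves vertices. Thus $\Pi_0(t)$ is the product of the weights of the pieces of $t$.

By a \emph{random piece of label $k$} we mean the piece containing the root in a tree with law $\Pi_k$. It equals a given piece $\tau$ of label $k$ exactly when each vertex of $\tau$ draws the prescribed word, and so with probability the weight of $\tau$. If $-l<k<m$, its numbers of slots labelled $k-1,k,k+1$ have joint law $\eta_*$. If $k=m$, its slots correspond to the vertices labelled $m-1$ with no strict ancestor labelled $m-1$, so their number has law $\nu_+$. Likewise, if $k=-l$, the number of slots has law $\nu_-$.

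\subsection{A gluing lemma}

Consider finitely many pieces, regarded as distinct objects even if some have the same shape. Let $x_{i,j}$ be the total number of slots labelled $j$ on the pieces labelled $i$, and define $n_k$ and $p_k$ by \eqref{eq:np}. Add one \emph{root slot}, labelled $0$, which belongs to no piece. Call a slot labelled $k$ an \emph{entrance} if it is the root slot, or if it belongs to a piece whose label is closer to $0$ than $k$. There are then $n_k$ slots labelled $k$, of which $p_k$ are entrances.

Assume that there are also exactly $n_k$ pieces labelled $k$, for every $k$. A \emph{filling} is a label-preserving bijection between slots and pieces; there are $\prod_k n_k!$ of them. A piece placed in a slot of a piece $v$ is a child of $v$. Every piece then has one parent, except the piece in the root slot. The filling therefore produces a tree if and only if it is \emph{acyclic}, meaning that no piece is its own strict ancestor.

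\begin{lemma}\label{lem:filling}
A uniformly random filling is acyclic with probability $\prod_k p_k/n_k$.
\end{lemma}

\begin{proof}
Reveal the contents of the slots one at a time. Take the labels in the order $\dots,2,-2,1,-1,0$ and, for each label, take the entrances last. The root slot comes at the very end and creates no cycle.

Suppose that there is no cycle so far, and that the next slot has label $k$ and belongs to the piece $v$. The pieces currently form a forest, whose roots are the unplaced pieces. The slot receives a uniformly chosen unplaced piece of label $k$. A cycle appears if and only if this piece is the root $\rho$ of the tree containing $v$.

\emph{If the slot is an entrance, then $\rho$ does not have label $k$.} Indeed, the label of $v$ is closer to $0$ than $k$, so $v$ is still unplaced and $\rho=v$.

\emph{If the slot is not an entrance, then $\rho$ has label $k$.} For $k=0$ this holds because all unplaced pieces have label $0$. Let $k>0$, the case $k<0$ being symmetric. The label of $v$ is at least $k$. No entrance of label $k$ has been filled, so the line of ancestors of $v$ never steps from label $k$ to label $k-1$. Hence the label of $\rho$ is at least $k$. It is not larger, since all pieces of larger label have been placed.

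So entrances never create a cycle, while at every other slot exactly one candidate does. For the $n_k-p_k$ slots of label $k$ that are not entrances, the successive numbers of candidates are $n_k,n_k-1,\dots,p_k+1$. Given any acyclic outcome of the previous labels, label $k$ therefore creates no cycle with probability
\[
\prod_{j=p_k+1}^{n_k}\frac{j-1}{j}=\frac{p_k}{n_k}.
\]
This identity also holds when $p_k=0$ or $n_k=0$. Multiplying over $k$ proves the lemma.
\end{proof}

\section{Proofs of the explicit formulas}

\subsection{The profile in a window}

\begin{proposition}\label{prop:window}
Let $l\ge0$ and $m\ge1$. Let $(x_{i,j})_{(i,j)\in\Delta_{l,m}}$ be any non-negative integers, extended by $0$ to $\Delta$, and use the notation \eqref{eq:np}. Then
\begin{multline}\label{eq:window}
\Pi_0\big(e^T_{i,j}=x_{i,j}\text{ for all }(i,j)\in\Delta_{l,m}\big)\\
=\frac{p_{-l}}{n_{-l}}f^{\nu_-}_{n_{-l}}(x_{-l,-l+1})\cdot\prod_{-l<k<m}\frac{p_k}{n_k}f^{\eta_*}_{n_k}(\mathbf x_k)\cdot f^{\nu_+}_{p_m}(x_{m,m-1}).
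\end{multline}
\end{proposition}

Note that $n_m=p_m$ here. If $l\ge1$, then also $n_{-l}=p_{-l}$, and the first ratio equals $1$.

\begin{proof}
For each $k$ in the window, sample $n_k$ random pieces of label $k$, numbered from $1$ to $n_k$, all independently. If the pieces labelled $i$ have in total $x_{i,j}$ slots labelled $j$, for all $(i,j)$, choose a uniform filling. Say that the experiment succeeds if the slot counts are right and the filling is acyclic. By Section \ref{sec:pieces}, the probability that the slot counts are right is the product of the convolution factors in \eqref{eq:window}. By Lemma \ref{lem:filling}, the probability of success is thus the right-hand side of \eqref{eq:window}.

A successful experiment produces a tree with root labelled $0$ whose profile agrees with $x$ on $\Delta_{l,m}$. Let $t$ be any such tree. It has $n_k$ pieces of label $k$, and the outcomes that produce $t$ correspond to the $\prod_k n_k!$ ways of numbering its pieces of each label. These outcomes are distinct, because a rooted plane tree has no non-trivial automorphism. Each has probability $\Pi_0(t)/\prod_k n_k!$, namely the product of the weights of the pieces divided by the number of fillings. So $t$ is produced with probability $\Pi_0(t)$. Summing over $t$, the probability of success is also the left-hand side of \eqref{eq:window}.
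\end{proof}

\subsection{The transition kernels (Theorem \ref{thm:kernel})}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $l,m\ge1$. The variables $\Y_1^+,\dots,\Y_m^+$ and $\Y_1^-,\dots,\Y_l^-$ record exactly the $e^T_{i,j}$ with $(i,j)\in\Delta_{l,m}$. Let $H$ be an event of positive probability that prescribes their values, and let $(p,q,r)$ be the value of $\Y_m^+$. By \eqref{eq:window},
\[
\Pi_0(H)=C\,f_p^{\nu_+}(r),
\]
where $C$ is the product of the factors of index $k<m$. In particular $f_p^{\nu_+}(r)>0$.

Prescribing also $\Y^+_{m+1}=(a,b,c)$ amounts to enlarging the window to $[-l,m+1]$, with $x_{m,m+1}=a$, $x_{m,m}=b$ and $x_{m+1,m}=c$. The factors of index $k<m$ do not change, and now $p_m=p$, $n_m=p+b+c$ and $\mathbf x_m=(r,b,a)$. Hence
\[
\Pi_0\big(H\cap\{\Y_{m+1}^+=(a,b,c)\}\big)=C\,\frac{p}{p+b+c}\,f^{\eta_*}_{p+b+c}(r,b,a)\,f_a^{\nu_+}(c).
\]
Dividing, we find that $\Pi_0(\Y^+_{m+1}=(a,b,c)\mid H)$ is the right-hand side of \eqref{eq:R}. It does not depend on $m$, and depends on $H$ only through $(p,r)$. So $\Y^+$ is a time-homogeneous Markov chain, and point 1 holds.

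Enlarging the window to $[-l-1,m]$ instead gives the same conclusion for $\Y^-$. In that case $\Y_l^-=(p,q,r)$ and $\Y^-_{l+1}=(a,b,c)$ give $\mathbf x_{-l}=(a,b,r)$, which leads to \eqref{eq:L}.

Finally, start from $l=m=1$ and enlarge the window step by step. Given $(\Y_1^+,\Y_1^-)$, the probability of a pair of finite trajectories is a product of entries of $\mathbf R$ along the first, times a product of entries of $\mathbf L$ along the second. This is the conditional independence.
\end{proof}

\subsection{Initial laws and path probabilities}

\begin{proof}[Proof of Theorem \ref{thm:initial}]
Formula \eqref{eq:init1} is \eqref{eq:window} for the window $[0,1]$, with $x_{0,1}=p$, $x_{1,0}=r$ and $n_0=r+1$. Both sides of \eqref{eq:init2} vanish if $b\ne q$, since $b$ and $q$ both prescribe $e^T_{0,0}$. If $b=q$, it is \eqref{eq:window} for the window $[-1,1]$, with $\mathbf x_0=(a,b,p)$, $x_{-1,0}=c$, $x_{1,0}=r$ and $n_0=b+c+r+1$.
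\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Choose $m\ge1$ such that $x$ is supported in $(-m,m)^2$, and apply \eqref{eq:window} with $l=m$. A tree whose profile agrees with $x$ on $\Delta_{m,m}$ never reaches the labels $\pm m$, so its whole profile is $x$. The two boundary factors are $f_0^{\nu_\pm}(0)=1$.
\end{proof}

\begin{remark}
For a forest of $j$ independent trees with law $\Pi_0$, use $j$ ordered root slots. They are filled last and create no cycle. All proofs carry over with $p_0=j$ and $n_0=j+x_{-1,0}+x_{0,0}+x_{1,0}$. For example, the right-hand side of \eqref{eq:init1} becomes $\frac{j}{r+j}f^{\nu_-}_{r+j}(p)f^{\nu_+}_p(r)$, as in \cite[Remark 2.6]{DMD}.
\end{remark}

\section{Proof of the counting formulas}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Let $\omega$ be a non-negative function on words with $\omega(\varnothing)>0$, and let $W=\sum\omega(s_1,\dots,s_d)\,z_{s_1}\cdots z_{s_d}$, the sum being over all words. Write $g_n$ for the coefficients of $W^n$. We claim that
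\begin{equation}\label{eq:weighted}
\sum_{t}\ \prod_{v\in V(t)}\omega([v]_t)=\prod_{k\in\Z}\frac{p_k}{n_k}\,g_{n_k}(\mathbf x_k),
\end{equation}
where $t$ runs over the labelled trees with root labelled $0$ and profile $x$. Words of length greater than $N$ contribute to neither side, so we may assume that $\omega$ has finite support. Multiplying the weight of every word of length $d$ by $\alpha\beta^d$ multiplies both sides by $\alpha^{N+1}\beta^N$, because $\sum_kn_k=N+1$. For small $\beta>0$ and a suitable $\alpha>0$, this turns $\omega$ into a probability distribution whose mean word length is less than $1$. Then \eqref{eq:weighted} is Proposition \ref{prop:paths}.

For the four classes of plane trees, take for $\omega$ the indicator of the allowed words. For Cayley trees, give weight $1/d!$ to each word of length $d$ over $\mathcal S$, and weight $0$ to the other words. A plane tree with vertices numbered from $1$ to $N+1$ is the same thing as a Cayley tree with an order on the children of each vertex, and $d$ children have $d!$ orders. The number of Cayley trees with profile $x$ is therefore $(N+1)!$ times the left-hand side of \eqref{eq:weighted}. In each case $W$ is the series in the table, and the last column follows from the multinomial theorem.
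\end{proof}

\end{document}
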